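\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A martingale proof for the joint fluctuations of the lengths\\ of the Beta$(2-\alpha,\alpha)$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<\alpha<2$ let $\ell^{(n)}_s$ be the total length of the branches with exactly $s$ descendant leaves in a Beta$(2-\alpha,\alpha)$-coalescent tree with $n$ leaves. Birkner, Dahmer, Diehl and Kersting proved that $(\ell^{(n)}_1,\dots,\ell^{(n)}_r)$ has multivariate stable fluctuations as $n\to\infty$. We give a short, self-contained proof. It rests on one Taylor expansion, across a single merger, of a power of the generating function of the block sizes. It also gives the coefficient matrix of the limit in closed form, correcting the entries in the arXiv version of their paper.
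\end{abstract}

\section{Introduction and main result}

The $\Lambda$-coalescents of Donnelly and Kurtz \cite{DK99}, Pitman \cite{P99} and Sagitov \cite{S99} are random genealogies in which many lineages may merge at once. We work with $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ for $1<\alpha<2$, the case that arises from populations with heavy-tailed offspring numbers \cite{S03}. Here, whenever $b$ blocks are present, any given $m\ge2$ of them merge at rate
\[
\lambda_{b,m}=\frac{\Gamma(m-\alpha)\,\Gamma(b-m+\alpha)}{\Gamma(2-\alpha)\,\Gamma(\alpha)\,\Gamma(b)} .
\]

The branch lengths of the resulting tree govern the site frequency spectrum of a sample. Their first order growth was found by Berestycki, Berestycki and Schweinsberg \cite{BBS07}. Stable fluctuations were established for the total length by Kersting \cite{K12}, for the external length by Dahmer, Kersting and Wakolbinger \cite{DKW14}, and for these two jointly in \cite{KSW14}. Birkner, Dahmer, Diehl and Kersting \cite{BDDK24} then obtained the joint limit law of the lengths of orders $1,\dots,r$. Our aim is a simpler proof of their theorem.

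\smallskip
Let $(\Pi^{(n)}_t)_{t\ge0}$ be the coalescent started from $n$ singletons and let $H_n$ be the time of its last merger. The length of order $s$ is
\[
\ell_s=\ell^{(n)}_s=\int_0^{H_n}\#\{B\in\Pi^{(n)}_t:|B|=s\}\,dt .
\]
Put $\gamma=1/(\alpha-1)$ and $\kappa=\alpha(\alpha-1)\Gamma(\alpha)$. Let $\St=(\St_t)_{t\ge0}$ be the $\alpha$-stable L\'evy process with
\begin{equation}\label{eq:norm}
\E[\St_1]=0,\qquad \P(\St_1>x)\sim\frac{x^{-\alpha}}{\Gamma(2-\alpha)},\qquad \P(\St_1<-x)=o(x^{-\alpha})\qquad(x\to\infty).
\end{equation}

\begin{theorem}\label{thm}
Let $1<\alpha<2$ and $r\in\N$. As $n\to\infty$,
\[
\bigg(\frac{c_sn^{2-\alpha}-\ell^{(n)}_s}{n^{1-\alpha+1/\alpha}}\bigg)_{1\le s\le r}
\ \stackrel{d}{\longrightarrow}\
\bigg(\int_0^{1/\gamma}(1-\gamma t)^{(\alpha-1)(j-1)}\,d\St_t\bigg)_{1\le j\le r}\times R ,
\]
where both vectors are rows, and the constants $c_s$ and the upper triangular $r\times r$ matrix $R$ are given by \eqref{eq:coeff}.
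\end{theorem}

With $[z^s]$ denoting the coefficient of $z^s$ and $q(z)=(1-z)^{1-\alpha}-1$, the coefficients are
\begin{equation}\label{eq:coeff}
c_s=\alpha(\alpha-1)^2\,\frac{\Gamma(s+\alpha-2)}{s!},\qquad
R_{j,s}=-\kappa\binom{1-\gamma}{j}\,[z^s]\,q(z)^j .
\end{equation}
Since $q(0)=0$, we have $R_{j,s}=0$ for $j>s$.

\begin{remark}
By \eqref{eq:norm}, $\St$ is centered and has L\'evy measure $\frac{\alpha}{\Gamma(2-\alpha)}x^{-1-\alpha}dx$ on $(0,\infty)$. Hence $\E[e^{ih\St_1}]=\exp(\gamma(-ih)^\alpha)$, with the principal branch of the power. For real $g\in L^\alpha[0,1/\gamma]$ this gives (see \cite[Section 3.4]{ST94})
\begin{equation}\label{eq:cf}
\E\Big[\exp\Big(i\int_0^{1/\gamma}g(t)\,d\St_t\Big)\Big]=\exp\Big(\gamma\int_0^{1/\gamma}(-ig(t))^\alpha\,dt\Big).
\end{equation}
\end{remark}

The same argument covers the total length $L^{(n)}=\int_0^{H_n}\#\Pi^{(n)}_t\,dt$.

\begin{corollary}\label{cor}
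If $1<\alpha<\frac{1+\sqrt5}{2}$, then jointly with the convergence in Theorem \ref{thm}, and with the same process $\St$,
\[
\frac{\frac{\kappa}{2-\alpha}\,n^{2-\alpha}-L^{(n)}}{n^{1-\alpha+1/\alpha}}\ \stackrel{d}{\longrightarrow}\ \kappa\int_0^{1/\gamma}(1-\gamma t)^{1-\alpha}\,d\St_t .
\]
\end{corollary}

\begin{remark}[Special cases and comparison]
For $r=3$, formula \eqref{eq:coeff} reads
\[
R=(2-\alpha)\,\kappa\begin{pmatrix}1&\alpha/2&\alpha(\alpha+1)/6\\ 0&-1/2&-\alpha/2\\ 0&0&\alpha/6\end{pmatrix}.
\]
Theorem \ref{thm} is \cite[Theorem 1.1]{BDDK24}, with the same $c_s$ and $R_{1,1}$. The other entries of $R$ listed after that theorem in the arXiv version differ from ours (we have not compared the journal version). For example, it has $R_{1,2}=\kappa\alpha^2/2$ and $R_{2,2}=\kappa(2-\alpha)/2$. For $s=2$ two signs account for the difference. In the lemma on $L^{(2)}$ there, the fluctuation of the number of mergers enters with a plus sign instead of a minus sign. Moreover, the entries are read off from $\ell_s-c_sn^{2-\alpha}$ instead of $c_sn^{2-\alpha}-\ell_s$. We have not traced the further differences for $s\ge3$.

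As a plausibility check, losing $d$ lineages at time $0$ turns $c_sn^{2-\alpha}$ into $c_s(n-d)^{2-\alpha}$, so the $s$-th column of $R$ should sum to $(2-\alpha)c_s$. This holds for \eqref{eq:coeff} and fails for the two values just quoted. Finally, the corollary in that version has a multiple of the time-reversed kernel $t^{1-\alpha}$ where Corollary \ref{cor} has $(1-\gamma t)^{1-\alpha}$. This matters for the joint law.
\end{remark}

The proof in \cite{BDDK24} conditions on the whole block counting process. It writes the conditional mean of $\ell_s$ as a sum over compositions and merger times, bounds conditional variances, splits the tree in two parts and evaluates iterated integrals. We need none of these steps.

Our starting point is the hydrodynamic limit of Miller and Pitters \cite{MP16}, which serves only as motivation. Let $X$ be the number of blocks and $D=\sum_B(1-z^{|B|})$, the sum running over the blocks. To first order, $X$ and $D$ solve the same equation $\dot y=-y^\alpha/\kappa$. This suggests that
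\[
D^{1-\alpha}-X^{1-\alpha}\quad\text{is conserved, and}\quad \frac{\kappa}{2-\alpha}\big(X^{2-\alpha}-D^{2-\alpha}\big)\quad\text{decreases at speed }\sum_Bz^{|B|}.
\]
Lemma \ref{lm:step} makes both statements precise at once. The second one turns $\sum_s\ell_sz^s$ into a telescoping sum plus a martingale. The first one identifies the weights in this martingale and controls all errors down to the root.

Several ingredients are borrowed. The coupling of the jumps with an i.i.d.\ sequence is a version of the one in \cite{K12}. Compensating a function of the state is a standard device, applied to the number of blocks in \cite{BBL10,LT15,KSW14,DK19}. The last step is an instance of the principle of conditioning \cite{JKM82,J86}. We prove what we need of these, and no result on coalescents is quoted. Section \ref{sec:approx} reduces the lengths to a weighted sum of i.i.d.\ variables, and Section \ref{sec:proof} finds the limit of this sum.

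Throughout, $r$ is fixed and $n>r$. Constants $C$, and those in $O(\cdot)$, depend only on $\alpha$ and $r$ unless stated otherwise.

\section{Approximations}\label{sec:approx}

\subsection{Preparations}

Let $\tau_n$ be the number of mergers and $n=X_0>X_1>\dots>X_{\tau_n}=1$ the successive numbers of blocks, and put $\Delta_{k+1}=X_k-X_{k+1}$. We often use that $X$ visits each state at most once. In state $b\ge2$, let $\lambda_b$ be the total merger rate and $p_b(d)$ the probability that the next jump has size $d$. Let $V$ have the distribution
\[
v_d=\P(V=d)=\frac{\alpha}{\Gamma(2-\alpha)}\frac{\Gamma(d+1-\alpha)}{\Gamma(d+2)}\le Cd^{-1-\alpha},\qquad d\ge1 .
\]
The binomial series gives
\begin{equation}\label{eq:gf}
\sum_{d\ge1}v_dx^{d+1}=\gamma\big((1-x)^\alpha-1+\alpha x\big),\qquad |x|\le1 .
\end{equation}
In particular the $v_d$ sum to one and $\E[V]=\gamma$.

\begin{lemma}\label{lm:rates}
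For $b\ge2$ we have $b^\alpha/\lambda_b=\kappa\gamma+O(1/b)$ and
\[
p_b(d)\le C\Big(1-\frac db\Big)^{\alpha-1}d^{-1-\alpha}\quad(d<b),\qquad
|p_b(d)-v_d|\le C\Big(1\wedge\frac db\Big)d^{-1-\alpha}\quad(d\ge1).
\]
\end{lemma}

\begin{proof}
A jump of size $d<b$ occurs at rate
\[
\binom{b}{d+1}\lambda_{b,d+1}=\frac{b^\alpha}{\kappa\gamma}\,v_d\,a_b(d),\qquad
a_b(d)=\frac{\Gamma(b-d+\alpha-1)}{b^{\alpha-1}\,\Gamma(b-d)}=\Big(1-\frac db\Big)^{\alpha-1}\Big(1+O\Big(\frac1{b-d}\Big)\Big).
\]
Put $a_b(d)=0$ for $d\ge b$. Then $|a_b(d)-1|\le C(1\wedge d/b)$ for all $d\ge1$. As $\E[V]<\infty$, the positive numbers $\bar a_b=\sum_dv_da_b(d)$ are $1+O(1/b)$. The claims follow from $\lambda_b=b^\alpha\bar a_b/(\kappa\gamma)$ and $p_b(d)=v_da_b(d)/\bar a_b$.
\end{proof}

We build the coalescent one merger at a time. Let $\F_k$ contain everything drawn in the first $k$ steps, and write $\E_k=\E[\,\cdot\mid\F_k]$. Given $\F_k$ with $X_k=b\ge2$, draw $(\Delta_{k+1},V_{k+1})$ from a maximal coupling of $p_b$ and $v$. Then choose $\Delta_{k+1}+1$ blocks uniformly without replacement, and merge them after the time $W_{k+1}/\lambda_b$, where $W_{k+1}$ is an independent standard exponential variable. After step $\tau_n$ the partition is frozen and we only draw further independent copies of $V$. Thus $V_{k+1}$ always has law $v$ and is independent of $\F_k$. By Lemma \ref{lm:rates}, on $\{X_k=b\}$ with $b\ge2$,
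\begin{equation}\label{eq:coupling}
\E_k|V_{k+1}-\Delta_{k+1}|\le\sum_{d\ge1}d\,|p_b(d)-v_d|\le Cb^{1-\alpha}.
\end{equation}

To treat all orders together we compute with polynomials in $z$ modulo $z^{r+1}$. They form an algebra $\A$, and the norm $\|\sum_sx_sz^s\|=\sum_s|x_s|$ satisfies $\|xy\|\le\|x\|\|y\|$. The block sizes are recorded by
\[
\rho_k=\frac1{X_k}\sum_{B}z^{|B|}\in\A ,
\]
where $B$ runs over the blocks after $k$ mergers. So $\|\rho_k\|\le1$ is the fraction of blocks of size at most $r$, and
\begin{equation}\label{eq:ell}
\rho_0=z,\qquad\rho_{\tau_n}=0,\qquad\sum_{s=1}^r\ell_sz^s=\sum_{k<\tau_n}X_k\rho_k\frac{W_{k+1}}{\lambda_{X_k}} .
\end{equation}
If $x\in\A$ has no constant term, then $x^{r+1}=0$. Hence $x$ can be substituted into any power series $\phi$, and $\phi(x)$ is a polynomial in $x$. For such $x,y$ of norm at most one, and $\phi(0)=0$, we have with $C$ depending also on $\phi$
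\begin{equation}\label{eq:taylor}
\|\phi(x)\|\le C\|x\|,\qquad\|\phi'(x)\|\le C,\qquad\|\phi(y)-\phi(x)-\phi'(x)(y-x)\|\le C\|y-x\|^2 .
\end{equation}

\subsection{Expansion across one merger}

For $\beta\in\{1-\alpha,\,2-\alpha\}$ put
\[
\phi_\beta(x)=\frac{1-(1-x)^\beta}{\beta},\qquad F_k^{(\beta)}=X_k^\beta\,\phi_\beta(\rho_k).
\]

\begin{lemma}\label{lm:step}
For both values of $\beta$ we have on $\{k<\tau_n\}$
\[
F^{(\beta)}_{k+1}-F^{(\beta)}_k=X_k^{\beta-1}\Big(\gamma\big((1-\rho_k)^{\alpha+\beta-1}-1\big)-\beta\phi_\beta(\rho_k)(V_{k+1}-\gamma)+\zeta_{k+1}+\eta_{k+1}\Big),
\]
where $\zeta_{k+1},\eta_{k+1}\in\A$ depend on $\beta$, are $\F_{k+1}$-measurable and satisfy
\begin{equation}\label{eq:errors}
\E_k[\zeta_{k+1}]=0,\qquad\E_k\|\zeta_{k+1}\|^2\le C\|\rho_k\|,\qquad\E_k\|\eta_{k+1}\|\le C\|\rho_k\|X_k^{1-\alpha}.
\end{equation}
\end{lemma}

Note that the first term in the bracket is $0$ for $\beta=1-\alpha$ and $-\gamma\rho_k$ for $\beta=2-\alpha$.

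\begin{proof}
Write $\phi,b,b',\rho,\rho',\Delta,V$ for $\phi_\beta,X_k,X_{k+1},\rho_k,\rho_{k+1},\Delta_{k+1},V_{k+1}$. Write $\E_{k,d}$ for the expectation given $\F_k$ and $\Delta=d$. Let $y_0,\dots,y_\Delta\in\A$ be the monomials $z^{|B|}$ of the merging blocks, in the order drawn. The new block has the monomial $y_0\cdots y_\Delta$, and $b'=b-\Delta$. Therefore
\[
\xi:=b'(\rho'-\rho)=\sum_{i=0}^\Delta(\rho-y_i)+y_0\cdots y_\Delta-\rho .
\]

\emph{Moments of $\xi$.} Each $y_i$ has mean $\rho$, and $\|y_i\|\in\{0,1\}$ has mean $\|\rho\|$. Given $\Delta=d$, the coefficient of $z^s$ in $\sum_iy_i$ is hypergeometric, with variance at most $(d+1)[z^s]\rho$. Also $\|y_0\cdots y_d\|\le\|y_0\|$. Thus
\begin{equation}\label{eq:moments}
\E_{k,d}\|\xi\|\le Cd\|\rho\|,\qquad\E_{k,d}\|\xi\|^2\le Cd\|\rho\|,\qquad\E_{k,d}\|\rho'\|\le\|\rho\| .
\end{equation}
The last bound holds because each of the $b'$ blocks after the merger has size at most $r$ with probability at most $\|\rho\|$.

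Next, $\E_{k,d}[y_0\cdots y_d]=\rho^{d+1}+O(\|\rho\|/b)$. Indeed, for $d\ge r$ both $y_0\cdots y_d$ and $\rho^{d+1}$ vanish. For $d<r$, drawing with replacement would give exactly $\rho^{d+1}$. The event that some block is then drawn twice has probability at most $r^2/b$ and is independent of the first draw, which gives the error bound. Using $|p_b(d)-v_d|\le C/b$ for $d<r$, and then \eqref{eq:gf}, we get
\begin{equation}\label{eq:mean}
\E_k[\xi]=\sum_{d\ge1}v_d\rho^{d+1}-\rho+O\Big(\frac{\|\rho\|}b\Big)=\gamma\big((1-\rho)^\alpha-(1-\rho)\big)+O\Big(\frac{\|\rho\|}b\Big).
\end{equation}

\emph{Linearization.} Define $A$ by
\begin{equation}\label{eq:lin}
(b')^\beta\phi(\rho')-b^\beta\phi(\rho)=b^{\beta-1}\big(\phi'(\rho)\xi-\beta\phi(\rho)\Delta\big)+A ,
\end{equation}
that is,
\[
A=\big((b')^\beta-b^\beta+\beta b^{\beta-1}\Delta\big)\phi(\rho)+\big((b')^{\beta-1}-b^{\beta-1}\big)\phi'(\rho)\xi+(b')^\beta\big(\phi(\rho')-\phi(\rho)-\phi'(\rho)(\rho'-\rho)\big).
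\]
If $\Delta\le b/2$, then \eqref{eq:taylor} yields $\|A\|\le Cb^{\beta-2}(\Delta^2\|\rho\|+\Delta\|\xi\|+\|\xi\|^2)$. If $\Delta>b/2$, we bound the terms of \eqref{eq:lin} separately and get $\|A\|\le C((b')^\beta\|\rho'\|+b^\beta\|\rho\|+b^{\beta-1}\|\xi\|)$. In both cases \eqref{eq:moments} and $\beta\ge1-\alpha$ imply
\[
\E_{k,d}\|A\|\le C\|\rho\|\,b^{\beta-2}d^2\,(1-d/b)^{1-\alpha}.
\]
The last factor cancels against the one in the bound for $p_b(d)$ from Lemma \ref{lm:rates}, so
\begin{equation}\label{eq:A}
\E_k\|A\|\le C\|\rho\|\,b^{\beta-2}\sum_{d<b}d^{1-\alpha}\le C\|\rho\|\,b^{\beta-\alpha}.
\end{equation}

\emph{Conclusion.} Let $\zeta_{k+1}=\phi'(\rho)(\xi-\E_k[\xi])$. It has the stated properties by \eqref{eq:moments} and $\E_k[\Delta]\le C$. Since $\phi'(\rho)=(1-\rho)^{\beta-1}$, formula \eqref{eq:mean} gives
\[
\phi'(\rho)\E_k[\xi]-\beta\gamma\phi(\rho)=\gamma\big((1-\rho)^{\alpha+\beta-1}-1\big)+O(\|\rho\|/b).
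\]
Hence \eqref{eq:lin} is the claimed expansion with $\eta_{k+1}=b^{1-\beta}A+\beta\phi(\rho)(V-\Delta)+O(\|\rho\|/b)$. The bound on $\eta_{k+1}$ follows from \eqref{eq:A} and \eqref{eq:coupling}.
\end{proof}

\subsection{An almost conserved quantity}

We first take $\beta=1-\alpha$. Put
\[
Q_k=(X_k/n)^{1-\alpha}\,q(\rho_k)=(\alpha-1)\,n^{\alpha-1}F_k^{(1-\alpha)},
\]
so that $Q_0=q(z)$. The series $q(x)=(\alpha-1)x+\cdots$ has nonnegative coefficients. So $Q_k$ has nonnegative coefficients too, and
\begin{equation}\label{eq:rhoQ}
\|\rho_k\|\le\gamma\,(X_k/n)^{\alpha-1}\|Q_k\| .
\end{equation}

\begin{lemma}\label{lm:Q}
i) $\E\|Q_T\|\le C$ for every stopping time $T\le\tau_n$. In particular, the variables $\max_k\|Q_k\|$, $n>r$, are tight.

ii) In probability, $\tau_n/n\to1/\gamma$, and for each $0<t<1/\gamma$
\[
\max_{k\le nt}\big|X_k/n-(1-\gamma k/n)\big|\to0,\qquad\max_{k\le nt}\|Q_k-q(z)\|\to0 .
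\]
\end{lemma}

\begin{proof}
For $k<\tau_n$, Lemma \ref{lm:step} says that
\begin{equation}\label{eq:Qstep}
Q_{k+1}-Q_k=(\alpha-1)\,n^{\alpha-1}X_k^{-\alpha}\big(q(\rho_k)(V_{k+1}-\gamma)+\zeta_{k+1}+\eta_{k+1}\big).
\end{equation}

i) On elements with nonnegative coefficients the norm is linear. By \eqref{eq:errors} and \eqref{eq:rhoQ},
\[
\E_k\|Q_{k+1}\|=\big\|\E_k[Q_{k+1}]\big\|\le\|Q_k\|+Cn^{\alpha-1}X_k^{1-2\alpha}\|\rho_k\|\le(1+CX_k^{-\alpha})\|Q_k\| .
\]
Thus $\|Q_k\|/\prod_{i<k}(1+CX_i^{-\alpha})$, stopped at $\tau_n$, is a nonnegative supermartingale. The product never exceeds $\prod_{b\ge2}(1+Cb^{-\alpha})<\infty$, so optional stopping gives the bound. For tightness, stop when $\|Q_k\|$ first exceeds a given level and use Markov's inequality.

ii) By \eqref{eq:coupling}, $\E\sum_{k<\tau_n}|V_{k+1}-\Delta_{k+1}|\le C\sum_{b\le n}b^{1-\alpha}=o(n)$. With the strong law of large numbers for the $V_k$ we obtain $\max_{k\le\tau_n}|X_k-(n-\gamma k)|=o_\P(n)$. As $X_{\tau_n}=1$, this proves the claims on $\tau_n$ and $X$.

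Let $\varepsilon=(1-\gamma t)/2$, $n\ge1/\varepsilon$ and $T=\min\{k:X_k\le\varepsilon n\}$. Then $T<n$ and $\P(T>nt)\to1$. For $k<T$ the factor in front of the bracket in \eqref{eq:Qstep} is at most $\varepsilon^{-\alpha}/n$. Fix $1<p<\alpha$. The first two terms in the bracket are martingale differences with bounded $p$-th moments. Burkholder's inequality, in the form $\E\max_m|\sum_{k\le m}M_k|^p\le C_p\sum_k\E|M_k|^p$ for martingale differences $M_k$, applies to each of their coefficients. Bounding the third term by \eqref{eq:errors}, we find
\[
\E\max_{k\le T}\|Q_k-Q_0\|\le C_{\varepsilon,p}\big(n^{1/p-1}+n^{1-\alpha}\big)\to0 .\qedhere
\]
\end{proof}

\subsection{Reducing the lengths to a weighted sum of i.i.d.\ variables}

We now take $\beta=2-\alpha$. Define the $\F_k$-measurable weights
\begin{equation}\label{eq:w}
w_k=\kappa\Big(\frac{X_k}n\Big)^{1-\alpha}\big(1-(1-\rho_k)^{2-\alpha}\big)
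=-\kappa\sum_{j=1}^r\binom{1-\gamma}{j}\Big(\frac{X_k}n\Big)^{(\alpha-1)(j-1)}Q_k^{\,j}.
\end{equation}
The second form is the binomial expansion of $(1-\rho_k)^{2-\alpha}=\big(1+(X_k/n)^{\alpha-1}Q_k\big)^{1-\gamma}$.

\begin{lemma}\label{lm:repr}
We have
\[
\sum_{s=1}^r\big(c_sn^{2-\alpha}-\ell_s\big)z^s=n^{1-\alpha}\sum_{k<\tau_n}w_k(V_{k+1}-\gamma)+\mathcal E_n ,
\]
where $\E\|\mathcal E_n\|\le C(n^{3-2\alpha}+n^{3/2-\alpha})=o(n^{1-\alpha+1/\alpha})$.
\end{lemma}

\begin{proof}
The binomial series shows that $\kappa\phi_{2-\alpha}(z)=\sum_sc_sz^s$. Hence $\kappa F_0^{(2-\alpha)}=n^{2-\alpha}\sum_sc_sz^s$, while $F^{(2-\alpha)}_{\tau_n}=0$. Sum the expansion of Lemma \ref{lm:step} over $k<\tau_n$, multiply by $-\kappa$, and subtract the last identity in \eqref{eq:ell}. This gives the stated formula with
\[
\mathcal E_n=\sum_{k<\tau_n}X_k^{1-\alpha}(\zeta'_{k+1}+\eta'_{k+1}),
\]
where
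\[
\zeta'_{k+1}=-\kappa\zeta_{k+1}-\rho_k\frac{X_k^\alpha}{\lambda_{X_k}}(W_{k+1}-1),\qquad
\eta'_{k+1}=-\kappa\eta_{k+1}+\rho_k\Big(\kappa\gamma-\frac{X_k^\alpha}{\lambda_{X_k}}\Big).
\]
By Lemma \ref{lm:rates}, $\zeta'$ and $\eta'$ again satisfy \eqref{eq:errors}. Estimating the martingale part in $L^2$ and the rest in $L^1$, we get
\[
\E\|\mathcal E_n\|\le C\big(\Sigma_n^{1/2}+\Sigma_n\big),\qquad\Sigma_n=\E\sum_{k<\tau_n}\|\rho_k\|X_k^{2-2\alpha}.
\]
The state $b$ can only be visited at the stopping time $T_b=\min\{k:X_k\le b\}$. So \eqref{eq:rhoQ} and Lemma \ref{lm:Q} i) yield
\[
\Sigma_n\le\gamma n^{1-\alpha}\sum_{b=2}^nb^{1-\alpha}\,\E\|Q_{T_b}\|\le Cn^{3-2\alpha}.
\]
Finally, $3-2\alpha$ and $3/2-\alpha$ are both smaller than $1-\alpha+1/\alpha$, because $\alpha+1/\alpha>2$ and $\alpha<2$.
\end{proof}

\section{Proof of Theorem \ref{thm} and of Corollary \ref{cor}}\label{sec:proof}

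\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\theta_1,\dots,\theta_r\in\R$ and put
\[
h_k=n^{-1/\alpha}\,\1_{\{k<\tau_n\}}\sum_{s=1}^r\theta_s\,[z^s]w_k,\qquad
g(u)=\sum_{j,s=1}^r(1-\gamma u)^{(\alpha-1)(j-1)}R_{j,s}\,\theta_s .
\]
By Lemma \ref{lm:repr} and the Cram\'er--Wold device, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{k<n}h_k(V_{k+1}-\gamma)\ \stackrel{d}{\longrightarrow}\ \int_0^{1/\gamma}g(u)\,d\St_u .
\end{equation}
By \eqref{eq:w} and Lemma \ref{lm:Q} i), the variables $n^{1/\alpha}\max_k|h_k|$ are tight. By \eqref{eq:w}, \eqref{eq:coeff} and Lemma \ref{lm:Q} ii), for $t<1/\gamma$ we have $\max_{k\le nt}|n^{1/\alpha}h_k-g(k/n)|\to0$ in probability. Consequently
\[
\sum_{k\le nt}(-ih_k)^\alpha\to\int_0^t(-ig(u))^\alpha\,du\quad\text{in probability},\qquad
\sum_{k>nt}|h_k|^\alpha\le\Big(\frac{\tau_n}n-t\Big)^+\big(n^{1/\alpha}\max_k|h_k|\big)^\alpha .
\]
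Since $\tau_n/n\to1/\gamma$, letting $t\uparrow1/\gamma$ shows that $\sum_k(-ih_k)^\alpha\to\int_0^{1/\gamma}(-ig(u))^\alpha\,du$ in probability. Now \eqref{eq:goal} follows from \eqref{eq:cf} and the next lemma, applied to all real multiples of $(h_k)$.
\end{proof}

\begin{lemma}\label{lm:limit}
For each $n$ let $h_k$, $0\le k<n$, be real and $\F_k$-measurable. Suppose that, in probability, $\max_k|h_k|\to0$ and $\sum_k(-ih_k)^\alpha\to\psi$ for a constant $\psi\in\mathbb C$. Then
\[
\E\Big[\exp\Big(i\sum_{k<n}h_k(V_{k+1}-\gamma)\Big)\Big]\to e^{\gamma\psi}.
\]
\end{lemma}

\begin{proof}
Putting $x=e^{ih}$ in \eqref{eq:gf} gives $\E[e^{ih(V+1)}]=1+i(\gamma+1)h+\gamma(-ih)^\alpha+O(h^2)$ as $h\to0$. So there is a $\delta>0$ such that
\[
\chi(h):=\E[e^{ih(V-\gamma)}]=\exp\big(\gamma(-ih)^\alpha+O(h^2)\big),\qquad|h|\le\delta .
\]
As $\mathrm{Re}\,(-ih)^\alpha=\cos(\pi\alpha/2)|h|^\alpha$ and the cosine is not zero, $\sum_k|h_k|^\alpha$ converges in probability to a constant $K$. Replace $h_k$ by $0$ from the first index $k$ on at which $|h_k|>\delta$ or $\sum_{m\le k}|h_m|^\alpha>K+1$. This preserves measurability and, with probability tending to one, changes nothing.

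Now $Y_n=\prod_k\chi(h_k)^{-1}$ is bounded uniformly in $n$. It tends to $e^{-\gamma\psi}$ in probability, because $\sum_kh_k^2\le(K+1)\max_k|h_k|^{2-\alpha}\to0$. Since $V_{k+1}$ is independent of $\F_k$, successive conditioning gives
\[
\E\Big[Y_n\exp\Big(i\sum_{k<n}h_k(V_{k+1}-\gamma)\Big)\Big]=1 .
\]
The claim follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The assumption means that $1+\alpha-\alpha^2>0$. For $k<\tau_n$,
\[
X_k^{2-\alpha}-X_{k+1}^{2-\alpha}=(2-\alpha)X_k^{1-\alpha}\big(\Delta_{k+1}+O(\Delta_{k+1}^2/X_k)\big),
\]
and $\E_k[\Delta_{k+1}^2]\le CX_k^{2-\alpha}$ by Lemma \ref{lm:rates}. Sum over $k$, replace $\Delta_{k+1}$ by $V_{k+1}$ using \eqref{eq:coupling}, and compare with $L^{(n)}=\sum_{k<\tau_n}X_kW_{k+1}/\lambda_{X_k}$ as in the proof of Lemma \ref{lm:repr}. This gives
\[
\E\bigg|\frac{\kappa}{2-\alpha}n^{2-\alpha}-L^{(n)}-\kappa\sum_{k<\tau_n}X_k^{1-\alpha}(V_{k+1}-\gamma)\bigg|\le C\sum_{b=1}^nb^{2-2\alpha}=o(n^{1-\alpha+1/\alpha}),
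\]
where we used $1-\alpha+1/\alpha>\max(0,3-2\alpha)$.

Fix $\theta_0\in\R$. In the proof of Theorem \ref{thm}, add $\theta_0h_k'$ to $h_k$, where $h_k'=\kappa n^{-1/\alpha}(X_k/n)^{1-\alpha}\1_{\{k<\tau_n\}}$, and add $\theta_0\kappa(1-\gamma u)^{1-\alpha}$ to $g(u)$. The new $g$ lies in $L^\alpha[0,1/\gamma]$, and $\max_kh_k'\le\kappa n^{\alpha-1-1/\alpha}\to0$. The terms with $k\le nt$ are handled by Lemma \ref{lm:Q} ii) as before. With probability tending to one, $X_k\le2(1-\gamma t)n$ for all $k>nt$, and then
\[
\sum_{k>nt}(h_k')^\alpha\le\frac{\kappa^\alpha}n\sum_{b\le2(1-\gamma t)n}\Big(\frac bn\Big)^{\alpha(1-\alpha)}\le C(1-\gamma t)^{1+\alpha-\alpha^2}.
\]
This vanishes as $t\uparrow1/\gamma$. So Lemma \ref{lm:limit} applies again and yields the joint convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL10} J.~Berestycki, N.~Berestycki and V.~Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

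\bibitem{BBS07} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.} 35 (2007), 1835--1887.

\bibitem{BDDK24} M.~Birkner, I.~Dahmer, C.~S.~Diehl and G.~Kersting. The joint fluctuations of the lengths of the Beta$(2-\alpha,\alpha)$-coalescents. \emph{Ann. Appl. Probab.} 34 (2024), 277--317. arXiv:2009.13642.

\bibitem{DKW14} I.~Dahmer, G.~Kersting and A.~Wakolbinger. The total external branch length of Beta-coalescents. \emph{Combin. Probab. Comput.} 23 (2014), 1010--1027.

\bibitem{DK19} C.~S.~Diehl and G.~Kersting. Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen--Sznitman coalescent. \emph{Ann. Appl. Probab.} 29 (2019), 2700--2743.

\bibitem{DK99} P.~Donnelly and T.~G.~Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999), 166--205.

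\bibitem{JKM82} J.~Jacod, A.~K{\l}opotowski and J.~M\'emin. Th\'eor\`eme de la limite centrale et convergence fonctionnelle vers un processus \`a accroissements ind\'ependants: la m\'ethode des martingales. \emph{Ann. Inst. H. Poincar\'e Sect. B} 18 (1982), 1--45.

\bibitem{J86} A.~Jakubowski. Principle of conditioning in limit theorems for sums of random variables. \emph{Ann. Probab.} 14 (1986), 902--915.

\bibitem{K12} G.~Kersting. The asymptotic distribution of the length of Beta-coalescent trees. \emph{Ann. Appl. Probab.} 22 (2012), 2086--2107.

\bibitem{KSW14} G.~Kersting, J.~Schweinsberg and A.~Wakolbinger. The evolving beta coalescent. \emph{Electron. J. Probab.} 19 (2014). arXiv:1402.4534.

\bibitem{LT15} V.~Limic and A.~Talarczyk. Second-order asymptotics for the block counting process in a class of regularly varying $\Lambda$-coalescents. \emph{Ann. Probab.} 43 (2015), 1419--1455.

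\bibitem{MP16} L.~Miller and H.~H.~Pitters. Small-time behaviour and hydrodynamic limit of beta coalescents. arXiv:1611.06280.

\bibitem{P99} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{S99} S.~Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{ST94} G.~Samorodnitsky and M.~S.~Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, New York, 1994.

\bibitem{S03} J.~Schweinsberg. Coalescent processes obtained from supercritical Galton--Watson processes. \emph{Stochastic Process. Appl.} 106 (2003), 107--139.

\end{thebibliography}

\end{document}
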